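\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[square,authoryear]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\mm}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\title[Long memory of sandpile waves]{Sandpile waves in two dimensions have long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
In the sandpile model of Bak, Tang, and Wiesenfeld, grains are dropped at random sites of the box~$[-L,L]^2$, and each avalanche splits into waves of topplings. \citet{DeMenechStella2000} observed in simulations that the sizes of successive waves have long-range correlations. We prove this and determine the exponent. For~$\theta<3/8$ and~$k\leq L^\theta$, the total size of~$k$ consecutive waves has variance~$k^2$ times that of one wave, up to a factor~$(\log L)^2$. The Hurst exponent is therefore one, the value for~$1/f$ noise, rather than the value~$0.8$ suggested by simulations. We prove a similar bound for consecutive avalanches. The proofs rest on an approximate conservation law for waves.
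\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let~$V$ be the set of lattice points in~$[-L,L]^2$. A \textbf{sandpile}~$\eta$ places~$\eta(v)$ grains at each site~$v\in V$, and~$\eta(v)$ is the \textbf{height} at~$v$. A site of height at least four may \textbf{topple}, passing one grain to each of its four neighbors. Grains that leave~$V$ are lost to the \textbf{sink}~$s$. In one step of the \textbf{sandpile chain}, we drop a grain at a uniformly chosen site~$z$ and topple until all heights are below four. These topplings form an \textbf{avalanche}, and their number is its \textbf{size}. Following~\citet*{IKP1994}, we perform them in rounds: in each round~$z$ topples once, and then the other sites topple until none of them can. No site topples twice in a round, and the set of sites that topple is a \textbf{wave}.

\citet*{BTW1987} introduced this chain as an explanation of~$1/f$ noise, that is, of time series whose correlations persist over many decades. The law of a single wave is known exactly in terms of spanning forests, but much less is known about how a wave depends on earlier waves. \citet{DeMenechStella2000} found numerically that in two dimensions this dependence has long range, and they proposed it as the reason why planar avalanches violate finite-size scaling. Recently \citet{BouRabee2026} proved that avalanches on~$\Z^2$ are finite by showing that a wave containing a given large set is rarely followed by a wave that misses part of it. His bound is a negative power of a logarithm, so it reaches only polylogarithmically many waves ahead. We show that the memory of waves lasts for a power of~$L$.

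\subsection{Main results}\label{ssec:main-results}

Run the sandpile chain in its stationary state and list the waves of all its avalanches in order. Let~$A_1,A_2,\ldots$ be the stationary sequence of wave sizes, whose expectations are the long-run averages along this list; Section~\ref{ssec:waves} gives the construction.

\begin{theorem}\label{th:waves}
There is a universal constant~$c>0$ such that, for every~$\theta<3/8$, all sufficiently large~$L$, and all~$1\leq k\leq L^\theta$,
\begin{equation*}
\frac{c\,k^2}{(\log L)^2}\Var(A_1)\leq\Var(A_1+\cdots+A_k)\leq k^2\Var(A_1)\,.
\end{equation*}
\end{theorem}

The upper bound holds for every stationary sequence, so the fluctuations are as large as possible up to the logarithm. The \textbf{Hurst exponent}~$H$ is defined by~$\Var(A_1+\cdots+A_k)\approx k^{2H}\Var(A_1)$. From simulations, \citet{DeMenechStella2000} estimated that the correlation at lag~$t$ decays roughly like~$t^{-0.4}$ up to lags of order~$L$, which gives~$H\approx0.8$. Theorem~\ref{th:waves} shows that~$H=1$ when~$k=L^\theta$ with~$0<\theta<3/8$. No bound of the form~$L^{o(1)}t^{-a}$ with~$a>0$ can hold for the correlations.

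The theorem also has a spectral form. Let~$\nu$ be the probability measure on~$[-\frac12,\frac12]$ whose Fourier coefficients are the correlations of~$(A_j)$. Then~$\Var(A_1+\cdots+A_k)/(k^2\Var A_1)\leq\nu([-f,f])+(2kf)^{-2}$ for every~$f>0$, so, for every~$\theta<3/8$ and large~$L$,
\begin{equation*}
\nu([-f,f])\geq c(\log L)^{-2}\qquad\text{for every }f\geq L^{-\theta}\,.
\end{equation*}
Up to logarithms, waves thus carry at least as much low-frequency power as~$1/f$ noise.

Our second theorem concerns the sizes~$S_1,S_2,\ldots$ of the avalanches in the stationary chain, whose mean is of order~$L^2$.

\begin{theorem}\label{th:avalanches}
There are universal constants~$c>0$ and~$C<\infty$ such that, for every~$\theta<3/8$ and all sufficiently large~$L$,
\begin{equation*}
\frac{\Var(S_1+\cdots+S_n)}{(n\,\EE S_1)^2}\;
\begin{cases}\;\geq c/\log L&\text{for }1\leq n\leq L^\theta\,,\\[2pt]
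\;\leq C\bigl(n^{-1}+L^4n^{-2}\bigr)&\text{for all }n\geq1\,.\end{cases}
\end{equation*}
\end{theorem}

The upper bound is elementary. Together the two bounds show that the number of avalanches needed to make the relative variance~$o(1/\log L)$ lies between~$L^{3/8-o(1)}$ and~$L^{2+o(1)}$. If distinct avalanches have nonpositive covariance, as the simulations of~\citet{DeMenechStella2000} suggest, then Theorem~\ref{th:avalanches} gives~$\EE[S_1^2]\geq L^{35/8-o(1)}$. Since a wave has size at most of order~$L^2$, this would force avalanches with polynomially many waves.

We do not prove a power-law bound for the tail of a single avalanche. We also do not know whether the exponent~$3/8$ is sharp, or how~$\nu$ is distributed inside~$[-L^{-\theta},L^{-\theta}]$.

\subsection{Proof overview}\label{ssec:overview}

There is no usable description of the joint law of two waves that are far apart in time. We avoid needing one by constructing an observable~$P$ that changes very slowly and is correlated with the size of the current wave. Both properties involve only one wave at a time. There are three steps.
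\begin{enumerate}
\item Let~$P$ be~$L^{-1}$ times a sum of order~$L^2$ translates of a bounded function of the heights in a small square. We prove that one wave changes~$P$ by at most~$L^{-3/8+o(1)}$ in root mean square.
\item We choose the function so that~$P$ has variance at most~$C\log L$ and covariance at least~$cL^2/\log L$ with the size of the next wave.
\item By the first step, this covariance persists for~$L^\theta$ waves, and the Cauchy--Schwarz inequality gives Theorem~\ref{th:waves}. A truncated version of the argument gives Theorem~\ref{th:avalanches}.
\end{enumerate}

\noindent\textbf{Step 1.} This is Proposition~\ref{pr:conservation}, and it is the main new estimate. A wave alters the heights only along its boundary, which has about~$L^{5/4}$ sites, so the proposition asserts square-root cancellation along this boundary. To compute the correlation between the changes in two squares, we replace the sandpile outside the squares by a spanning forest. This does not affect the joint law of the wave and the heights in the squares. Given the forest, a wave permutes the allowed heights in a square, so the two changes are exactly uncorrelated unless each square feeds the other through the forest. Reversibility of random walk shows that, on average, a square on the boundary of the wave has boundedly many such partners.

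\medskip
\noindent\textbf{Step 2.} This is Proposition~\ref{pr:moments}. We use a pattern of ten heights that acts as a diode: topplings cross it from left to right but not from right to left. The observable~$P$ counts these diodes minus their mirror images. Inserting a diode amounts to inserting a directed edge, so all the moments that we need are determinants.

\medskip
\noindent\textbf{Step 3.} This step is carried out in Section~\ref{sec:reduction}.

\subsection{Related work}\label{ssec:related}

\subsubsection{Physics literature}
\citet*{PKI1996} predicted avalanche exponents from the assumption that successive waves shrink. \citet{PaczuskiBoettcher1997} found that they often grow, and studied the law of a wave given its predecessor. \citet*{TebaldiDeMenechStella1999} reported that avalanche sizes have multifractal scaling. \citet{DeMenechStella2000} attributed this to the correlations studied here, which they did not find in Manna's stochastic sandpile.

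\subsubsection{Rigorous results}
\citet{JaraiRedig2008} used waves to prove that avalanches are finite when~$d\geq3$. Tail exponents were found by~\citet{Hutchcroft2020} for~$d\geq5$ and by~\citet*{LiLiuShiraishi2026} for~$d=3$. In two dimensions, \citet*{BHJ2017} analyzed a bounded number of waves at the end of an avalanche. The closest earlier result is the estimate of~\citet{BouRabee2026} for two consecutive waves, whose proof is different from ours.

\subsubsection{Methods}
Lemma~\ref{le:exchange} is a version, for recurrent sandpiles, of the equivalence between the linear threshold model and its live-edge model, due to~\citet*{KKT2003}. It refines the count of parking functions of directed graphs in~\citet{PostnikovShapiro2004}. The idea of computing the probability of a height pattern by modifying the graph is due to~\citet{MajumdarDhar1991}; see also~\citet{JaraiWerning2014}.

\subsection{Notation and conventions}

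\begin{itemize}
\item The \textbf{box} is the graph on~$V\cup\{s\}$ in which all lattice points outside~$V$ are identified with~$s$. Functions on~$V$ are extended by zero.
\item The matrix~$\Delta$ on~$V$ has diagonal entries~$4$ and entries~$-1$ between neighbors. We write~$g\coloneqq\Delta^{-1}$ for the Green function, $\tau(u)\coloneqq\sum_wg(u,w)$, and~$Z\coloneqq\det\Delta$.
\item A \textbf{neighbor} of a set is a vertex outside the set that is adjacent to it.
\item The constants~$c>0$ and~$C<\infty$ are universal and may differ at each appearance, and~$L$ is assumed large.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Waves}\label{ssec:waves}

By~\citet{Dhar1990}, the sandpile chain has a unique closed class~$\cR$, the \textbf{recurrent} sandpiles. This class has~$Z$ elements, and the stationary law~$\mu$ is uniform on it. For~$z\in V$, let~$\cR_z$ be the set of sandpiles that have height four at~$z$ and are recurrent on~$V\setminus\{z\}$ when~$z$ is treated as an additional sink. For~$\zeta\in\cR_z$, let~$W=W(\zeta)$ be the wave started by toppling~$z$, and let~$U\zeta\coloneqq\zeta-\Delta\one_W$ be the sandpile it leaves behind.

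As~$\eta$ ranges over~$\cR$, the sandpiles just before the waves of the avalanche of~$\eta+\delta_z$ run through~$\cR_z$ exactly once \citep[Definition~1 and Lemma~2.7]{BHJ2017}. Define the measures
\begin{equation*}
\mm_z(F)\coloneqq\frac1Z\sum_{\zeta\in\cR_z}F(\zeta)\,,\qquad\mm(F)\coloneqq\frac1{|V|}\sum_{z\in V}\mm_z(F)\,.
\end{equation*}
If~$\zeta_1,\ldots,\zeta_J$ are the sandpiles just before the waves in the first~$n$ steps of the stationary chain, then
\begin{equation}\label{eq:wave-sum}
\EE\sum_{j=1}^JF(\zeta_j)=n\,\mm(F)\,.
\end{equation}
Dhar's formula for the expected number of topplings gives
\begin{equation}\label{eq:dhar}
\mm_z(w\in W)=g(w,z)\,,\qquad\mm_z(1)=g(z,z)\,,\qquad\mm_z(|W|)=\tau(z)\,.
\end{equation}

The sandpiles just before successive waves form a Markov chain on~$\bigcup_z\cR_z$, which we call the \textbf{wave chain}. By~\eqref{eq:wave-sum} and the ergodic theorem, its stationary law is~$\mm/\mm(1)$, and the mean number of grains dropped between two consecutive waves is~$1/\mm(1)$. We let~$A_j$ be the size of the~$j$th wave of the stationary wave chain.

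\subsection{Spanning forests}\label{ssec:forests}

A \textbf{network} is a finite set of sites and roots in which each site~$v$ has a list of~$\deg v$ \textbf{inputs}. An input may be any site or root, and repetitions are allowed. The box is a network in which the inputs of a site are its four neighbors and the roots are~$s$ and possibly some lattice points. An \textbf{arrow} at~$v$ is a choice of one input, and a \textbf{forest} is a choice of an arrow at every site with no cycles. In a forest, the arrows lead from each site to a root, its \textbf{root}.

Suppose that~$s$ is the only root, and let~$M$ be the matrix with~$Mf(v)=\sum_u(f(v)-f(u))$, where~$u$ runs over the inputs of~$v$ and~$f(s)=0$. By the all-minors matrix-tree theorem~\citep{Chaiken1982}, there are~$\det M$ forests. If the site~$z$ is made a second root, then
\begin{equation}\label{eq:minors}
\#\{\text{forests in which~$w$ has root~$z$}\}=\det M\cdot M^{-1}(w,z)\,.
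\end{equation}

Now take a uniform forest of the box with any set of roots containing~$s$, and let~$g^*$ be the Green function that vanishes on the roots. Giving weights to the arrows in the matrix-tree theorem shows that distinct directed edges~$u_iv_i$ satisfy
\begin{equation}\label{eq:determinantal}
\PP(\text{the arrow at~$u_i$ points to~$v_i$ for every~$i$})=\det\bigl(g^*(u_i,u_j)-g^*(v_i,u_j)\bigr)_{i,j}\,.
\end{equation}
The entries are currents in unit flows, so their absolute values are at most one. The uniform forest can be sampled by Wilson's algorithm, starting from the sites in any order~\citep{Wilson1996}.

Let~$\gamma_z$ be the path from~$z$ to~$s$ in the uniform spanning tree of the box, which is a loop-erased random walk. \citet[Theorem~1.1]{BarlowMasson2010} bound its mean length by a constant times the mean length of loop-erased walk from the center of a ball of radius~$2L$ to its boundary. With the growth exponent of~\citet{Kenyon2000}, this gives
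\begin{equation}\label{eq:lerw}
\max_{z\in V}\EE|\gamma_z|\leq L^{5/4+o(1)}\,.
\end{equation}

\subsection{The Green function}\label{ssec:green}

We use the following standard estimates \citep[Chapters~4 and~6]{LawlerLimic2010}. For~$u,w\in V$,
\begin{equation}\label{eq:green}
g(u,w)\leq C\log\frac{CL}{1+|u-w|}\qquad\text{and}\qquad\tau(u)\leq CL^2\,.
\end{equation}
If~$u\in[-\frac34L,\frac34L]^2$ and~$v$ is adjacent to~$u$, then also
\begin{equation}\label{eq:gradient}
|g(u,w)-g(v,w)|\leq\frac C{1+|u-w|}\,,\qquad g(u,u)\geq c\log L\,,\qquad\tau(u)\geq cL^2\,.
\end{equation}
By~\eqref{eq:dhar}, the total mass~$\mm(1)$ is therefore of order~$\log L$, and~$\EE S_1=\mm(|W|)$ is of order~$L^2$.

\section{Reduction to a slow observable}\label{sec:reduction}

In this section we define~$P$, state its two properties, and deduce the theorems from them. Let~$Q\coloneqq\{-1,0,1,2\}^2$. The \textbf{diode} is the following pattern of heights on a set~$X\subset Q$ of ten sites, drawn with the lower left corner at~$(-1,-1)$:
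\begin{equation}\label{eq:diode}
\begin{array}{cccc}
\cdot&0&1&\cdot\\
0&3&3&0\\
p&3&2&q\\
\cdot&0&1&\cdot
\end{array}
\end{equation}
The four corners and the \textbf{terminals}~$p=(-1,0)$ and~$q=(2,0)$ are not in~$X$, and their heights are unrestricted. The reflection~$(u_1,u_2)\mapsto(1-u_1,u_2)$ preserves~$X$ and exchanges the terminals. Let~$\psi$ be the indicator of the diode minus the indicator of its reflection, and let~$\psi_x$ be the same function of the heights in~$Q_x\coloneqq x+Q$. Set
\begin{equation*}
\Lambda\coloneqq8\Z^2\cap\bigl([\tfrac14L,\tfrac12L]\times[-\tfrac14L,\tfrac14L]\bigr)\,,\qquad
P\coloneqq\frac1L\sum_{x\in\Lambda}\bigl(\psi_x-\mu(\psi_x)\bigr)\,.
\end{equation*}
The squares~$Q_x^+\coloneqq x+\{-2,\ldots,3\}^2$ with~$x\in\Lambda$ are disjoint, and changing one height changes~$P$ by at most~$2/L$.

\begin{proposition}\label{pr:conservation}
Uniformly in~$z\in V$, we have~$\mm_z\bigl((P\circ U-P)^2\bigr)\leq L^{-3/4+o(1)}$.
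\end{proposition}

The proof, in Section~\ref{sec:conservation}, uses only that~$|\psi|\leq1$. The particular choice of~$\psi$ matters for the next proposition, which we prove in Section~\ref{sec:diode}.

\begin{proposition}\label{pr:moments}
We have
\begin{equation*}
\mu(P^2)\leq C\log L\,,\qquad\mm(P^2)\leq C(\log L)^2\,,\qquad|\mm(P)|\leq C\,,\qquad\mm(P\,|W|)\geq cL^2\,.
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:waves} assuming Propositions~\ref{pr:conservation} and~\ref{pr:moments}]
Let~$P_j$ be the value of~$P$ just before the~$j$th wave of the stationary wave chain. By Proposition~\ref{pr:moments}, we have~$\Var(P_1)\leq C\log L$ and
\begin{equation*}
\Cov(P_j,A_j)=\frac{\mm(P\,|W|)}{\mm(1)}-\frac{\mm(P)\,\mm(|W|)}{\mm(1)^2}\geq\frac{cL^2}{\log L}\,.
\end{equation*}
From the~$j$th wave to the next, the sandpile changes by one wave and by~$1/\mm(1)$ dropped grains on average. Proposition~\ref{pr:conservation} therefore gives~$\EE|P_{j+1}-P_j|\leq L^{-3/8+o(1)}$. Since~$0\leq A_j\leq|V|$, every~$j\leq L^\theta$ satisfies
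\begin{equation*}
\Cov(P_1,A_j)\geq\Cov(P_j,A_j)-|V|\,\EE|P_j-P_1|\geq\frac{cL^2}{\log L}\,.
\end{equation*}
Summing over~$j\leq k$ and applying the Cauchy--Schwarz inequality gives
\begin{equation*}
\Var(A_1+\cdots+A_k)\geq\frac{c\,k^2L^4}{(\log L)^3}\,.
\end{equation*}
Since~$\Var(A_1)\leq|V|\,\EE A_1\leq CL^4/\log L$, the lower bound follows. The upper bound is the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:avalanches} assuming Propositions~\ref{pr:conservation} and~\ref{pr:moments}]
Let~$\eta_0,\ldots,\eta_n$ be the states of the stationary chain, let~$z_1,\ldots,z_n$ be the sites where grains are dropped, and let~$S\coloneqq S_1+\cdots+S_n$. The function~$u$ that counts all the topplings satisfies~$\Delta u=\eta_0-\eta_n+\sum_i\delta_{z_i}$, so
\begin{equation*}
S=\sum_{i=1}^n\tau(z_i)+\sum_{v\in V}\tau(v)\bigl(\eta_0(v)-\eta_n(v)\bigr)\,.
\end{equation*}
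Hence~$\Var(S)\leq C(nL^4+L^8)$, which is the upper bound.

For the lower bound, let~$n\leq L^\theta$, and fix~$\varepsilon>0$ with~$\theta+4\varepsilon<3/8$. With~$\zeta_1,\ldots,\zeta_J$ as in~\eqref{eq:wave-sum}, set
\begin{equation*}
Y\coloneqq\frac{2n}L+\sum_{j=1}^J|P(U\zeta_j)-P(\zeta_j)|\,.
\end{equation*}
Then~$|P(\zeta_j)-P(\eta_0)|\leq Y$ for every~$j$. Moreover, $\EE Y\leq L^{-3\varepsilon}$ by~\eqref{eq:wave-sum}, Proposition~\ref{pr:conservation}, and the Cauchy--Schwarz inequality.

Let~$\widetilde P$ be~$P$ truncated to the interval~$[-L^\varepsilon,L^\varepsilon]$. Since~$|\widetilde P-P|\leq L^{-\varepsilon}P^2$ and~$\mu(P)=0$, Proposition~\ref{pr:moments} gives~$\mm(\widetilde P\,|W|)\geq cL^2$ and~$\mu(\widetilde P)=o(1)$. By~\eqref{eq:wave-sum},
\begin{equation*}
cnL^2\leq\EE\sum_{j=1}^J\widetilde P(\zeta_j)\,|W(\zeta_j)|\leq\EE\bigl[\widetilde P(\eta_0)S\bigr]+\EE\bigl[\min\{Y,2L^\varepsilon\}S\bigr]\,.
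\end{equation*}
The first term on the right is at most~$(C\log L\cdot\Var S)^{1/2}+o(1)\,\EE S$. The second is at most~$(2L^\varepsilon\,\EE Y)^{1/2}(\EE S^2)^{1/2}\leq2L^{-\varepsilon}\bigl(\EE S+(\Var S)^{1/2}\bigr)$. Since~$\EE S$ is of order~$nL^2$, we conclude that~$\Var(S)\geq c(\EE S)^2/\log L$.
\end{proof}

\section{Thresholds and arrows}\label{sec:hybrid}

In this section we prove two combinatorial lemmas. Fix a network with one or two roots, one of which is called~$z$. A \textbf{rule} at a site~$v$ is either an arrow or a \textbf{threshold}~$d(v)\in\{1,\ldots,\deg v\}$. Given a rule at every site, a \textbf{fire} starts from a set of roots and spreads as follows. A site with an arrow burns once the input it points to has burned, and a site with a threshold burns once at least~$d(v)$ of its inputs have burned. The rules are \textbf{admissible} if the fire from all the roots burns every site. Their \textbf{wave} is the set burned by the fire from~$z$ alone.

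In the box, a sandpile~$\eta$ defines the thresholds~$d=4-\eta$. By the burning test of~\citet{Dhar1990}, admissible thresholds for the root~$s$ correspond to~$\cR$, and admissible thresholds for the roots~$z$ and~$s$ correspond to~$\cR_z$. In the second case the wave is~$W(\zeta)$. Admissible arrows are forests, and the wave of a forest is the set of vertices with root~$z$.

\begin{lemma}\label{le:exchange}
Fix thresholds on a set~$B$ of sites, and fix a set~$W$. The number of ways to complete them to admissible rules with wave~$W$ is the same whether all sites outside~$B$ receive thresholds or all receive arrows.
\end{lemma}

\begin{proof}
We exchange one site at a time, so it suffices to fix the rules at all sites but one, say~$v$, and to compare the two kinds of rule at~$v$. Forbid~$v$ to burn, and let~$F_0\subset F_1$ be the sets burned from~$z$ and from all the roots. Let~$n_0\leq n_1$ be the numbers of inputs of~$v$ in these sets.

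Once~$v$ is allowed to burn, it burns in the fire from~$z$ exactly when its threshold is at most~$n_0$ or its arrow points into~$F_0$. The same holds for the fire from all the roots, with~$n_1$ and~$F_1$. After~$v$ has burned, its rule plays no further role. Admissibility and the wave therefore depend only on whether~$v$ burns in both fires, in the second only, or in neither. These cases occur for~$n_0$, $n_1-n_0$, and~$\deg v-n_1$ thresholds, and for the same numbers of arrows.
\end{proof}

The next lemma says that a wave permutes the admissible thresholds of any network, directed or not. In the box, the map in the lemma is~$U$, read away from~$z$.

\begin{lemma}\label{le:permutation}
Suppose that the roots are~$z$ and~$s$. For admissible thresholds~$d$ with wave~$W$, let
\begin{equation*}
d'(v)\coloneqq d(v)+\one_W(v)\deg v-\#\{\text{inputs of~$v$ in~$W$}\}\,.
\end{equation*}
Then~$d\mapsto d'$ is a permutation of the admissible thresholds.
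\end{lemma}

\begin{proof}
A site in~$W$ has at least~$d(v)$ inputs in~$W$, and a site outside~$W$ has fewer, so~$1\leq d'(v)\leq\deg v$. List the sites in an order in which they burn under~$d$, with the sites of~$W$ first.

For~$v\notin W$, the threshold~$d'(v)$ is~$d(v)$ minus the number of inputs in~$W$. Under~$d'$, the fire from~$s$ therefore burns the sites outside~$W$ in the listed order. For~$v\in W$, the threshold~$d'(v)$ is~$d(v)$ plus the number of inputs outside~$W$. Hence this fire does not enter~$W$, and once~$z$ is also lit, the sites of~$W$ burn in the listed order. Thus~$d'$ is admissible, and it determines~$W$ and hence~$d$. An injection of a finite set into itself is a permutation.
\end{proof}

\section{The conservation law}\label{sec:conservation}

\begin{proof}[Proof of Proposition~\ref{pr:conservation}]
Let~$D_x\coloneqq\psi_x\circ U-\psi_x$. At most one~$x\in\Lambda$ has~$z\in Q_x^+$, and its term satisfies~$\mm_z(D_x^2)\leq C\log L$, so we may discard it. For the remaining~$x$ we show that
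\begin{equation}\label{eq:conservation}
\mm_z\Bigl(\Bigl(\sum_xD_x\Bigr)^2\Bigr)\leq C\sum_x\PP(\gamma_z\text{ meets }Q_x)\,.
\end{equation}
The right side is at most~$C\,\EE|\gamma_z|$, so the proposition follows from~\eqref{eq:lerw} after dividing by~$L^2$.

The variable~$D_x$ is a function of the heights in~$Q_x$ and of the restriction of~$\one_W$ to~$Q_x$ and its neighbors. It vanishes when this restriction is constant.

\emph{Step 1.} We bound the diagonal terms. Let~$N(x)$ be the number of forests with roots~$Q_x\cup\{z,s\}$ in which each of~$z$ and~$s$ is the root of a neighbor of~$Q_x$. We show that
\begin{equation}\label{eq:diagonal}
Z\,\mm_z(D_x^2)\leq CN(x)\qquad\text{and}\qquad N(x)\leq CZ\,\PP(\gamma_z\text{ meets }Q_x)\,.
\end{equation}
By Lemma~\ref{le:exchange}, we may compute~$Z\,\mm_z(D_x^2)$ by summing over admissible rules with thresholds on~$Q_x$ and arrows elsewhere. The arrows form a forest with roots~$Q_x\cup\{z,s\}$, and a site outside~$Q_x$ burns exactly when its root does. If no neighbor of~$Q_x$ has root~$z$, then the wave misses~$Q_x$ and its neighbors. If none has root~$s$, then by admissibility the wave contains them all. In both cases~$D_x=0$, which proves the first bound.

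For the second bound, take a forest counted by~$N(x)$. Add a fixed spanning tree of~$Q_x$ and the two edges that join~$Q_x$ to a neighbor with root~$z$ and to a neighbor with root~$s$. The result is a spanning tree of the box whose path from~$z$ to~$s$ meets~$Q_x$, and the map is boundedly many to one.

\emph{Step 2.} We find the forests that contribute to an off-diagonal term. Let~$x\neq x'$. By Lemma~\ref{le:exchange},
\begin{equation}\label{eq:hybrid-sum}
Z\,\mm_z(D_xD_{x'})=\sum_{\mathfrak f}\sum_dD_xD_{x'}\,,
\end{equation}
where~$\mathfrak f$ runs over the forests with roots~$Q_x\cup Q_{x'}\cup\{z,s\}$, and~$d$ runs over the thresholds on~$Q_x\cup Q_{x'}$ that are admissible together with~$\mathfrak f$. The inner sum is bounded by a constant. We claim that it vanishes unless~$\mathfrak f$ has the following three properties.
\begin{enumerate}
\item[(a)] Each of~$z$ and~$s$ is the root of a neighbor of one of the two squares.
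\item[(b)] For each square, its neighbors have at least two different roots outside that square.
\item[(c)] Each square has a neighbor whose root lies in the other square.
\end{enumerate}

Property~(a) is necessary by the argument of Step~1. For~(b), suppose that the neighbors of~$Q_{x'}$ have at most one root outside~$Q_{x'}$. By admissibility there is exactly one, and~$Q_{x'}$ and its neighbors all burn if that root burns, while none of them burns otherwise. Hence~$D_{x'}=0$.

For~(c), suppose that no neighbor of~$Q_{x'}$ has its root in~$Q_x$, and fix the thresholds on~$Q_{x'}$. In either fire, the part of~$Q_{x'}$ that burns does not depend on the thresholds on~$Q_x$. In particular~$D_{x'}$ is fixed, and we may assume that the fire from~$z$ and~$s$ burns all of~$Q_{x'}$. Form a network with sites~$Q_x$ and roots~$z$ and~$s$ by replacing each input~$u\notin Q_x$ as follows. If the root of~$u$ lies in~$Q_x$, replace~$u$ by that root. Otherwise, whether~$u$ belongs to the wave is already determined; replace~$u$ by~$z$ if it does and by~$s$ if it does not. This network has the same admissible thresholds on~$Q_x$ as the original rules, and the same wave on~$Q_x$ and its inputs. By Lemma~\ref{le:permutation}, the wave permutes these thresholds, so the sum of~$D_x$ over them is zero. This proves the claim.

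Let~$N(x,x')$ be the number of forests with properties~(a), (b), and~(c) in which at least one of~$z$ and~$s$ is the root of a neighbor of~$Q_x$. By~(a) and~\eqref{eq:hybrid-sum},
\begin{equation}\label{eq:off-diagonal}
Z\,|\mm_z(D_xD_{x'})|\leq C\bigl(N(x,x')+N(x',x)\bigr)\,.
\end{equation}

\emph{Step 3.} We sum over the second square and show that
\begin{equation}\label{eq:partners}
\sum_{x'\neq x}N(x,x')\leq CN(x)\,.
\end{equation}
Together with~\eqref{eq:diagonal} and~\eqref{eq:off-diagonal}, this proves~\eqref{eq:conservation}.

Take a forest counted by~$N(x,x')$. By~(c), there are a neighbor~$w$ of~$Q_x$ with root in~$Q_{x'}$ and a neighbor~$v$ of~$Q_{x'}$ with root in~$Q_x$. By~(b), there is a neighbor~$v'$ of~$Q_{x'}$ whose root lies outside~$Q_{x'}$ and differs from the root of~$v$. If one of~$z$ and~$s$ is not the root of any neighbor of~$Q_x$, then by~(a) we may choose~$v'$ with that root, and we do so. Place arrows on~$Q_{x'}$ that lead all its sites through~$Q_{x'}$ to~$v'$.

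The result is a forest with roots~$Q_x\cup\{z,s\}$, and together with~$x'$ it determines the original forest. In the new forest, $Q_x$ has neighbors~$w_z$ and~$w_s$ with roots~$z$ and~$s$. The path from~$w$ meets~$Q_{x'}$, so it comes within graph distance seven of~$v$. The root of~$v$ lies in~$Q_x$ and differs from the root of~$w$. Call a vertex \textbf{special} for~$w$ if it has these last two properties of~$v$.

Since~$v$ determines~$x'$, and there are boundedly many triples~$(w,w_z,w_s)$, it suffices to prove the following. In the uniform forest with roots~$Q_x\cup\{z,s\}$, conditioned on~$w_z$ and~$w_s$ having roots~$z$ and~$s$, the expected number of vertices that are special for~$w$ is at most~$C$.

Run Wilson's algorithm first from~$w_z$, $w_s$, and~$w$, and let~$K$ be the union of their paths and the roots. The vertices on these paths are not special. A vertex~$v\notin K$ can be special only if it lies within distance seven of~$K$ and the random walk from~$v$ first hits~$K$ in~$Q_x$. Let~$g_K$ be the Green function that vanishes on~$K$. Given~$K$, the expected number of special vertices is at most
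\begin{equation*}
\sum_u\ \sum_{v:\,\operatorname{dist}(v,K)\leq7}g_K(v,u)\,,
\end{equation*}
where~$u$ runs over the sixteen neighbors of~$Q_x$. By the symmetry of~$g_K$, the inner sum is one quarter of the expected number of visits to the set of such~$v$ by the walk from~$u$ before it hits~$K$. After each visit, the walk hits~$K$ within seven steps with probability at least~$4^{-7}$. The sum is therefore bounded, which proves~\eqref{eq:partners}.
\end{proof}

\section{The moments of the diode count}\label{sec:diode}

In this section we prove Proposition~\ref{pr:moments}. Section~\ref{ssec:directed} identifies the diode with a directed edge and derives the variance bounds and an exact formula. Section~\ref{ssec:hole} estimates the terms of this formula, and Section~\ref{ssec:conclusion} completes the proof. When~$x\in\Lambda$ is fixed, we write~$X$, $p$, and~$q$ for their translates by~$x$. When~$z$ is a root, we treat only those~$x$ with~$z\notin Q_x^+$ until further notice.

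\subsection{A directed edge}\label{ssec:directed}

Call the four central sites of~\eqref{eq:diode} the \textbf{core} and the other six sites of~$X$ the \textbf{rim}. A rim site of height zero burns only after all its neighbors. A rim site of height one is adjacent to a rim site of height zero, so it burns only after its other three neighbors. Thus the rim never helps a site off the rim to burn, and it burns completely once all other sites have burned.

The only inputs of the core that can help it are therefore~$p$ and~$q$. If~$p$ burns, then so do the three sites of height three, and then the site of height two. If~$p$ does not burn, then the core does not burn, because the site of height two needs two burned inputs. So the core burns exactly when~$p$ does.

Now give the sites of~$X$ the thresholds of the diode and give all other sites arrows. If these rules are admissible, then no arrow points to the rim and the arrow at~$p$ does not point to the core. An arrow from~$q$ to the core acts exactly like an arrow from~$q$ to~$p$. The admissible arrows therefore correspond to the forests of the network obtained by deleting~$X$ and giving~$q$ the extra input~$p$, and this correspondence preserves the wave outside~$X$. For the reflected diode, the roles of~$p$ and~$q$ are exchanged. The same applies to several diodes at once.

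\begin{lemma}\label{le:variance}
The variance of~$P$ is at most~$C\log L$, both under~$\mu$ and under~$\mm_z/\mm_z(1)$, for every~$z\in V$.
\end{lemma}

\begin{proof}
Fix arrows on~$X$ that lead each rim site to the core and lead the core to~$p$. Let~$E_x$ be the event that a uniform forest of the box has these arrows and has no other arrow into~$X$, except possibly the arrow from~$q$ to the core. The forests in~$E_x$ correspond bijectively to the forests of the network just described. Reflection gives an event for the reflected diode. By Lemma~\ref{le:exchange}, the diode events at one or two distinct points of~$\Lambda$ have the same joint probabilities as the corresponding events for the forest.

By inclusion--exclusion and~\eqref{eq:determinantal}, the covariance of~$\psi_x$ and~$\psi_{x'}$ for~$x\neq x'$ is a sum of boundedly many products of entries of the matrix in~\eqref{eq:determinantal}. Each product contains an entry with row near~$x$ and column near~$x'$, and an entry with row near~$x'$ and column near~$x$. The Green function is~$g^*=g$ for the root~$s$, and
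\begin{equation*}
g^*(u,u')=g(u,u')-g(u,z)\frac{g(z,u')}{g(z,z)}
\end{equation*}
for the roots~$z$ and~$s$. The ratio lies in~$[0,1]$, so~\eqref{eq:gradient} gives
\begin{equation*}
|\Cov(\psi_x,\psi_{x'})|\leq C\Bigl(\frac1{|x-x'|}+\frac1{|x-z|}\Bigr)\Bigl(\frac1{|x-x'|}+\frac1{|x'-z|}\Bigr)\,,
\end{equation*}
where the terms with~$z$ are absent under~$\mu$. The sum over~$x\neq x'$ is at most~$CL^2\log L$. The diagonal terms contribute at most~$CL^2$, and the possible term with~$z\in Q_x^+$ changes~$P$ by at most~$2/L$.
\end{proof}

Let~$\Delta'$ be the Laplacian of the box with~$X$ deleted, let~$g'$ be its inverse, and set
\begin{equation*}
\kappa\coloneqq\frac{\det\Delta'}Z\,,\qquad\phi(u)\coloneqq g'(u,p)-g'(u,q)\,,\qquad\tau'(u)\coloneqq\sum_{w\in V\setminus X}g'(u,w)\,.
\end{equation*}

\begin{lemma}\label{le:formula}
Let~$m_x\coloneqq\mu(\psi_x)$. For~$z\notin Q_x^+$ and~$w\in V\setminus X$,
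\begin{equation}\label{eq:formula}
\mm_z\bigl((\psi_x-m_x)\one_W(w)\bigr)=m_x\bigl(g'(w,z)-g(w,z)\bigr)+\kappa\,\phi(z)\bigl(g'(w,p)+g'(w,q)\bigr)\,.
\end{equation}
\end{lemma}

\begin{proof}
The network for the diode has the matrix~$M=\Delta'+\delta_q(\delta_q-\delta_p)^{\mathsf T}$. The formulas for a rank-one perturbation give~$\det M=(1-\phi(q))\det\Delta'$ and
\begin{equation*}
\det M\cdot M^{-1}(w,z)=\bigl((1-\phi(q))g'(w,z)+g'(w,q)\phi(z)\bigr)\det\Delta'\,.
\end{equation*}
For the reflected diode, exchange~$p$ with~$q$ and replace~$\phi$ by~$-\phi$. Subtracting, and using Lemma~\ref{le:exchange} and~\eqref{eq:minors}, we obtain~$m_x=-\kappa(\phi(p)+\phi(q))$ and
\begin{equation*}
\mm_z\bigl(\psi_x\one_W(w)\bigr)=m_x\,g'(w,z)+\kappa\,\phi(z)\bigl(g'(w,p)+g'(w,q)\bigr)\,.
\end{equation*}
Now subtract~$m_x$ times the first identity in~\eqref{eq:dhar}.
\end{proof}

\subsection{The box with a hole}\label{ssec:hole}

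\begin{lemma}\label{le:hole}
We have~$c\leq\kappa\leq1$. For~$w,z\in V\setminus X$,
\begin{equation}\label{eq:hole-green}
|g'(w,z)-g(w,z)|+|\phi(z)|\leq\frac C{1+|z-x|}\,.
\end{equation}
Moreover, $|\tau'-\tau|\leq CL$ on~$V\setminus X$, and the sum of~$\tau'-\tau$ over~$V\setminus X$ is~$O(L^2)$.
\end{lemma}

\begin{proof}
The set~$Q_x^+\setminus X$ is connected. Keep ten edges that attach the sites of~$X$ to it without forming a cycle, and delete the other edges at~$X$ one at a time. The final graph has~$\det\Delta'$ spanning trees. By Kirchhoff's formula, each deletion multiplies the number of spanning trees by one minus the effective resistance across the deleted edge. This factor is at least~$c$, because the edge lies on a cycle inside~$Q_x^+$. Hence~$c\leq\kappa\leq1$.

If~$u$ and~$u'$ are neighbors of~$X$, then~$g'(\cdot,u)-g'(\cdot,u')$ is the voltage of a unit current from~$u$ to~$u'$. It is bounded by their effective resistance, so
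\begin{equation}\label{eq:dipole}
|g'(w,u)-g'(w,u')|\leq C\qquad\text{for every }w\in V\setminus X\,.
\end{equation}
Let~$f$ be a function on~$V$, and let~$f'$ solve~$\Delta'f'=\Delta f$ on~$V\setminus X$. Then
\begin{equation*}
f'-f=g'\varrho\,,\quad\text{where}\quad\varrho(u)\coloneqq\sum_{v\in X,\ v\sim u}\bigl(f(u)-f(v)\bigr)\quad\text{and}\quad\sum_u\varrho(u)=-\sum_{v\in X}\Delta f(v)\,.
\end{equation*}

For~$f=g(\cdot,z)$, the sum of~$\varrho$ is zero and~$|\varrho|\leq C/(1+|z-x|)$ by~\eqref{eq:gradient}. So~\eqref{eq:dipole} gives the bound on~$g'-g$ in~\eqref{eq:hole-green}. The bound on~$\phi$ follows by taking~$w=p$ and~$w=q$ and using~\eqref{eq:gradient} again. In particular~$g'\leq C\log L$.

For~$f=\tau$, the sum of~$\varrho$ is~$-10$, and~$|\varrho|\leq CL$ by summing~\eqref{eq:gradient} over~$w$. So~$|\tau'-\tau|\leq CL$ by~\eqref{eq:dipole}. It follows that~$\tau'$ varies by at most~$CL$ over the neighbors of~$X$. The sum of~$\tau'-\tau$ equals~$\sum_u\varrho(u)\tau'(u)=-10\tau'(p)+O(L^2)$, which is~$O(L^2)$.
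\end{proof}

The next lemma is the source of the correlation between~$P$ and the size of a wave.

\begin{lemma}\label{le:reflection}
We have~$\tau'(p)-\tau'(q)\geq cL$.
\end{lemma}

\begin{proof}
Let~$\bar u\coloneqq(2x_1+1-u_1,u_2)$ be the reflection that preserves~$X$, and let~$h(u)\coloneqq\tau'(u)-\tau'(\bar u)$. We must show that~$h(p)\geq cL$. Let
\begin{equation*}
H\coloneqq\{u\in V\setminus X:2x_1-L<u_1\leq x_1\}\,.
\end{equation*}
For~$u\in H$, both~$u$ and~$\bar u$ lie in~$V\setminus X$, where~$\Delta'\tau'=1$. So~$h$ is harmonic on~$H$ for the lattice with~$X$ deleted.

The function~$h$ vanishes just above and below~$H$, and it equals~$\tau'\geq0$ on the column~$u_1=2x_1-L$. Along an edge that leaves~$H$ to the right, $h$ changes to its negative. Hence~$h$ cannot have a negative minimum on~$H$, and so~$h\geq0$ on~$H$.

Since~$-L/2\leq2x_1-L\leq0$, Lemma~\ref{le:hole} and~\eqref{eq:gradient} give~$h\geq cL^2$ on the segment where~$u_1=2x_1-L$ and~$|u_2|\leq L/2$. The rectangle of sites of~$H$ with~$u_1\leq x_1-3$ is not adjacent to~$X$, and both its sides have length of order~$L$. By the gambler's ruin estimate, random walk from~$x-(3,0)$ leaves this rectangle through that segment with probability at least~$c/L$. Therefore~$h(x-(3,0))\geq cL$. Applying the mean value property at~$x-(2,0)$ and then at~$p=x-(1,0)$ gives~$h(p)\geq cL$.
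\end{proof}

\subsection{Summing over the diodes}\label{ssec:conclusion}

\begin{proof}[Proof of Proposition~\ref{pr:moments}]
The bound on~$\mu(P^2)$ is part of Lemma~\ref{le:variance}. Taking~$w=z$ in~\eqref{eq:formula} and using~\eqref{eq:hole-green} and~\eqref{eq:green}, we find that
\begin{equation*}
|\mm_z(\psi_x-m_x)|\leq\frac C{1+|z-x|}\log\frac{CL}{1+|z-x|}\,.
\end{equation*}
This bound also holds when~$z\in Q_x^+$, since~$\mm_z(1)\leq C\log L$. Its sum over~$x\in\Lambda$ is at most~$CL$, so~$|\mm_z(P)|\leq C$. Since~$\frac14\leq\mm_z(1)\leq C\log L$, Lemma~\ref{le:variance} then gives~$\mm_z(P^2)\leq C(\log L)^2$. Averaging over~$z$ proves the second and third bounds.

For the last bound, fix~$x$ and sum~\eqref{eq:formula} over~$w$ and~$z$. The pairs with~$z\in Q_x^+$ or~$w\in X$, where the formula does not apply, contribute~$O(L^2)$ to either side, because the row sums of~$g$ and~$g'$ are~$O(L^2)$ and~$\phi$ is bounded. By Lemma~\ref{le:hole}, the first term on the right side of~\eqref{eq:formula} also contributes~$O(L^2)$. Since the sum of~$\phi$ is~$\tau'(p)-\tau'(q)$, we obtain
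\begin{equation*}
\sum_{z\in V}\mm_z\bigl((\psi_x-m_x)|W|\bigr)=\kappa\bigl(\tau'(p)-\tau'(q)\bigr)\bigl(\tau'(p)+\tau'(q)\bigr)+O(L^2)\,.
\end{equation*}
By Lemmas~\ref{le:hole} and~\ref{le:reflection} and~\eqref{eq:gradient}, the right side is at least~$cL^3$. Summing over the order~$L^2$ points of~$\Lambda$ and dividing by~$L|V|$ gives~$\mm(P\,|W|)\geq cL^2$.
\end{proof}

\end{document}
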